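\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title[A weakening of Hadwiger's conjecture]{A weakening of Hadwiger's conjecture for graphs with independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture was recently disproved by graphs with independence number two. A weaker conjecture, due to Chartrand, Geller and Hedetniemi (1971) and Woodall (1990), asserts that a graph is $m$-colorable if it has neither $K_{m+1}$ nor $K_{\lfloor m/2\rfloor+1,\lceil m/2\rceil+1}$ as a minor. This is known for $m\le 6$.

We prove the conjecture, together with its general partition form, for every $m$ and all graphs with independence number two. We also show that a large $n$-vertex graph in this class with no $K_{\lceil n/2\rceil}$-minor has a $K_{r,r}$-minor with $r\ge n/4+\Omega(\log n/\log\log n)$. For arbitrary graphs the conjecture remains open.
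\end{abstract}

\section{Introduction}

All graphs are finite and simple. For graphs $G$ and $H$, an \emph{$H$-minor} in $G$ is a family of disjoint non-empty connected vertex sets of $G$, called \emph{branch-sets} and indexed by $V(H)$, such that $G$ has an edge between any two branch-sets with adjacent indices. We write $\chi(G)$, $\alpha(G)$ and $\omega(G)$ for the chromatic, independence and clique numbers.

Hadwiger~\cite{hadwiger} conjectured in 1943 that every $k$-chromatic graph has a $K_k$-minor. This holds for $k\le 6$, the last case being due to Robertson, Seymour and Thomas~\cite{rst}. It was recently shown to be false in general~\cite{openai}, and the counterexamples have independence number two. This raises the question of which classical weakenings of the conjecture survive, and graphs with independence number two are the first place to test them.

We consider one of the oldest such weakenings. For $m\ge1$, let $\mathcal P_m$ be the class of graphs with no $K_{m+1}$-minor and no $K_{\lfloor m/2\rfloor+1,\lceil m/2\rceil+1}$-minor. The classes $\mathcal P_1,\ldots,\mathcal P_4$ consist of the edgeless graphs, the forests, the outerplanar graphs and the planar graphs.

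\begin{conjecture}[Chartrand, Geller and Hedetniemi 1971~\cite{cgh}, Woodall 1990~\cite{woodall}]\label{conj}
Let $1\le p\le m$. The vertex set of every graph in $\mathcal P_m$ can be partitioned into at most $m-p+1$ sets, each inducing a graph in $\mathcal P_p$. In particular, every graph in $\mathcal P_m$ is $m$-colorable.
\end{conjecture}

The original formulation in~\cite{cgh} excludes subdivisions and is false~\cite{hansontoft}. The version for minors is Woodall's. Its coloring case $p=1$ follows from Hadwiger's conjecture for $m\le5$, and Kawarabayashi and Toft~\cite{kt} proved it for $m=6$. For related results on partitions into two or three parts, see Ding, Oporowski, Sanders and Vertigan~\cite{dosv} and Gon\c{c}alves~\cite{goncalves}.

Let $K^*_{a,b}$ be the graph obtained from $K_{a,b}$ by turning the side of size $a$ into a clique. The closest earlier result is by Chen and Deng~\cite{chendeng}: if $\alpha(G)\le2$, then $G$ has a $K^*_{a,b}$-minor whenever $a\le b$ and $a+b=\chi(G)$. Conjecture~\ref{conj} asks for a bipartite minor on $\chi(G)+1$ vertices, unless there is a $K_{\chi(G)}$-minor. Our main result provides one, for every choice of the two sides.

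\begin{theorem}\label{thm:main}
Let $G$ be a graph with $\alpha(G)\le 2$ and $\chi(G)=k$. If $G$ has no $K_k$-minor, then $G$ has a $K^*_{a,b}$-minor for all positive integers $a\le b$ with $a+b=k+1$.
\end{theorem}

This contains the theorem of Chen and Deng. It also supplies the only non-trivial case of Conjecture~\ref{conj} for this class of graphs. The other cases follow from an observation going back to Duchet and Meyniel~\cite{dm}. A \emph{seagull} is the vertex set of an induced three-vertex path. If $\alpha(G)\le2$, then every vertex outside a seagull has a neighbor in it, as it cannot miss both ends of the path. So a seagull can serve as a branch-set adjacent to all others.

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for all $m$ and $p$ and all graphs $G$ with $\alpha(G)\le2$.
\end{corollary}

\begin{proof}
Let $G\in\mathcal P_m$ and first let $p=1$. If $\chi(G)>m$, apply Theorem~\ref{thm:main} to an induced subgraph with chromatic number $m+1$, taking $a=\lfloor m/2\rfloor+1$ and $b=\lceil m/2\rceil+1$. This contradicts $G\in\mathcal P_m$.

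For $p\ge2$ we use induction on $m-p$, the case $m=p$ being trivial. Forests belong to $\mathcal P_p$, so it suffices to find a set $S$ that induces a forest and satisfies $G-S\in\mathcal P_{m-1}$. If $G$ has a seagull, let $S$ be one. Adding $S$ as a branch-set (to a smallest side, in the bipartite case) turns either excluded minor for $\mathcal P_{m-1}$ into the corresponding one for $\mathcal P_m$. Hence $G-S\in\mathcal P_{m-1}$. If $G$ has no seagull, then its components are cliques of size at most $m$, and we let $S$ contain one vertex of each.
\end{proof}

We stress that Corollary~\ref{cor} falls short of the full conjecture. Without the assumption on $\alpha(G)$, the case $m=7$, $p=1$ is still open to the best of our knowledge.

An $n$-vertex graph with $\alpha(G)\le 2$ has $\chi(G)\ge\lceil n/2\rceil$. If it has no $K_{\lceil n/2\rceil}$-minor, then one extra branch-set can be improved to an unbounded number.

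\begin{theorem}\label{thm:surplus}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex graph with $\alpha(G)\le2$ and no $K_{\lceil n/2\rceil}$-minor. Then $G$ has a $K_{r,r}$-minor with
\[
r\ge \frac n4+\frac{\log n}{17\log\log n}.
\]
\end{theorem}

Two disjoint cliques of size $n/2$ show that the assumption on complete minors is needed.

\medskip
\paragraph{\textbf{Organization and Outline.}}
Section~\ref{sec:prelim} states the results we use from the literature, chiefly two theorems of Chudnovsky and Seymour~\cite{cs}. The proofs follow in Section~\ref{sec:proof}. Like Chen and Deng, we build one side of the minor from disjoint seagulls and the other from single vertices. There are too few vertices to reach $\chi(G)+1$ branch-sets this way, so we replace some of the seagulls by single vertices with many common neighbors. The remaining seagulls can then be packed unless $G$ has two large cliques with no edges between them, and in that case we construct the minor directly.

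\section{Preliminaries}\label{sec:prelim}

Two disjoint vertex sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. If $\alpha(G)\le2$, then the non-neighbors of any vertex form a clique, so there are at most $\omega(G)$ of them.

A graph is \emph{$k$-vertex-critical} if its chromatic number is $k$ and every proper induced subgraph is $(k-1)$-colorable. As in the work of Plummer, Stiebitz and Toft~\cite{pst}, the order of a smallest counterexample will be determined by the following theorem.

\begin{theorem}[Gallai~\cite{gallai}]\label{thm:gallai}
A $k$-vertex-critical graph whose complement is connected has at least $2k-1$ vertices.
\end{theorem}

The next theorem bounds the cliques in the graphs we consider.

\begin{theorem}[Chudnovsky and Seymour~\cite{cs}]\label{thm:clique}
Let $G$ be an $n$-vertex graph with $\alpha(G)\le2$. If $n$ is even and $\omega(G)\ge n/4$, or $n$ is odd and $\omega(G)\ge(n+3)/4$, then $G$ has a $K_{\lceil n/2\rceil}$-minor.
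\end{theorem}

Thus, if there is no such minor, then $\omega(G)\le(n+1)/4$ for either parity of $n$.

Finally, we need a criterion for packing seagulls. For a clique $C$ in $G$, let $D$ be the set of vertices outside $C$ that have both a neighbor and a non-neighbor in $C$. The \emph{capacity} of $C$ is $|D|+\frac12|V(G)\setminus(C\cup D)|$. The \emph{five-wheel} consists of a $5$-cycle and a vertex adjacent to all of it.

\begin{theorem}[Chudnovsky and Seymour~\cite{cs}]\label{thm:pack}
Let $G$ be a graph with $\alpha(G)\le2$ and let $\ell\ge1$, where $G$ is not the five-wheel if $\ell=2$. Then $G$ has $\ell$ disjoint seagulls if and only if
\begin{enumerate}
\item $|V(G)|\ge3\ell$,
\item $G$ is $\ell$-connected,
\item every clique has capacity at least $\ell$, and
\item the complement of $G$ has a matching of size $\ell$.
\end{enumerate}
\end{theorem}

\section{The proofs}\label{sec:proof}

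Both theorems rest on the following lemma, which extends a complete bipartite subgraph to a larger minor.

\begin{lemma}\label{lem:extend}
Let $G$ be an $n$-vertex graph with $\alpha(G)\le2$ and clique number $\omega$. Let $U$ be a set of $c$ vertices with at least $b$ common neighbors, and let $a>c$ be an integer such that
\begin{equation}\label{eq:conditions}
3a+b<n+2c\qquad\text{and}\qquad 2a+b+\omega\le n+c.
\end{equation}
Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $G$ has a $K_{a,b}$-minor, and a $K^*_{a,b}$-minor if $U$ is a clique.
\item[(ii)] $G$ has two non-empty anticomplete cliques $Q,Q'$ with $|Q|+|Q'|>n-a-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a set of $b$ common neighbors of $U$. Put $G'=G-(U\cup B)$, $n'=n-c-b$ and $\ell=a-c$. If $G'$ has $\ell$ disjoint seagulls, then these and the vertices of $U$ form one side of the minor in (i), and the vertices of $B$ form the other. So assume it does not.

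The inequalities~\eqref{eq:conditions} say that $n'>3\ell$ and $n'-\omega\ge2\ell$. The first gives condition (1) of Theorem~\ref{thm:pack} for $G'$ and rules out the five-wheel when $\ell=2$. Every clique of $G'$ has capacity at least $(n'-\omega)/2\ge\ell$, which is condition (3). The vertices missed by a maximal matching in the complement of $G'$ form a clique. Such a matching therefore has at least $(n'-\omega)/2\ge\ell$ edges, which is condition (4).

Hence condition (2) fails, and deleting fewer than $\ell$ vertices disconnects $G'$. Since $\alpha(G')\le2$, what remains has exactly two components, and both are cliques. Together they have more than $n'-\ell=n-a-b$ vertices, so (ii) holds.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem is false, and let $G$ be a counterexample with the fewest vertices. Write $n=|V(G)|$, $k=\chi(G)$ and $\omega=\omega(G)$. Then $G$ has no $K_k$-minor, and there are positive integers $a\le b$ with $a+b=k+1$ such that $G$ has no $K^*_{a,b}$-minor. Note that $a\le\lceil k/2\rceil$. By minimality, $G$ is $k$-vertex-critical.

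\begin{claim}\label{claim:join}
The complement of $G$ is connected.
\end{claim}

\begin{proof}
Otherwise $V(G)$ splits into two non-empty sets that are complete to each other. Let $G_1,G_2$ be the subgraphs they induce, and put $k_i=\chi(G_i)$, so that $k=k_1+k_2$. As $G$ has no $K_k$-minor, we may assume that $G_1$ has no $K_{k_1}$-minor. By minimality, $G_1$ has a $K^*_{a_1,k_1+1-a_1}$-minor whenever $1\le a_1\le\lceil k_1/2\rceil$.

The graph $G_2$ has a $K^*_{a_2,k_2-a_2}$-minor whenever $0\le a_2\le\lceil k_2/2\rceil$. This is clear if $a_2=0$ or if $G_2$ has a $K_{k_2}$-minor. In the remaining case it follows from minimality, after discarding one branch-set.

Since $1\le a\le\lceil k_1/2\rceil+\lceil k_2/2\rceil$, we can choose $a_1,a_2$ in these ranges with $a_1+a_2=a$. The two minors together form a $K^*_{a,b}$-minor in $G$, a contradiction.
\end{proof}

\begin{claim}\label{claim:numbers}
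We have $n=2k-1$, $\omega\le\lfloor k/2\rfloor$ and $a\ge3$.
\end{claim}

\begin{proof}
Theorem~\ref{thm:gallai} and Claim~\ref{claim:join} give $n\ge2k-1$. Deleting a vertex leaves a $(k-1)$-colorable graph whose color classes have size at most two, so $n=2k-1$. Now $G$ has no $K_{\lceil n/2\rceil}$-minor, and Theorem~\ref{thm:clique} gives $\omega\le k/2$.

By the Erd\H{o}s--Szekeres bound on Ramsey numbers, $n<\binom{\omega+2}{2}$. As $n\ge4\omega-1$, we get $4\omega\le\binom{\omega+2}{2}$. This forces $\omega\ge5$ and hence $k\ge10$.

Suppose $a\le2$. An induced subgraph with no seagull is a disjoint union of at most two cliques, so it has at most $2\omega\le k$ vertices. Since $n-3>k$, we can greedily choose $a$ disjoint seagulls. As $k\ge2a+2$, they leave $n-3a\ge b$ vertices. The seagulls and $b$ of these vertices form a $K^*_{a,b}$-minor, a contradiction.
\end{proof}

In particular, $b\le k-2$.

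\begin{claim}\label{claim:cliques}
$G$ has two non-empty anticomplete cliques $Q,Q'$ with $|Q|+|Q'|\ge k-1$.
\end{claim}

\begin{proof}
The complement of $G$ is connected and has at least three vertices, so some vertex has two non-neighbors $u,v$ in $G$. They are adjacent because $\alpha(G)\le2$. Each of $u,v$ has at most $\omega$ non-neighbors, and they have one in common. Hence they have at least
\[
n-2-(2\omega-1)\ge k-2\ge b
\]
common neighbors. We apply Lemma~\ref{lem:extend} with $U=\{u,v\}$ and $c=2<a$. The conditions~\eqref{eq:conditions} hold, since
\[
3a+b=2a+k+1\le2k+2<n+4
\]
and
\[
2a+b+\omega=k+1+a+\omega\le k+1+\lceil k/2\rceil+\lfloor k/2\rfloor=n+2.
\]
As $U$ is a clique, outcome (i) contradicts the choice of $a$ and $b$. Outcome (ii) gives $|Q|+|Q'|>n-a-b=k-2$.
\end{proof}

Take $Q,Q'$ as in Claim~\ref{claim:cliques}, with $|Q|\ge|Q'|$. Then $|Q|\ge\lfloor k/2\rfloor$, and so $|Q|=\omega=\lfloor k/2\rfloor$. Let $P$ be the set of vertices outside $Q$ with no neighbor in $Q$, and let $C=V(G)\setminus(P\cup Q)$. The set $P$ is a clique containing $Q'$. Therefore
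\[
|P|\ge k-1-\lfloor k/2\rfloor\ge a-1
\qquad\text{and}\qquad
|C|\ge n-2\omega\ge k-1\ge b+1.
\]
Every vertex of $P$ already has $\omega$ non-neighbors in $Q$, so $P$ is complete to $C$. By definition, every vertex of $C$ has a neighbor in $Q$.

Fix $w\in C$. The set $Q\cup\{w\}$ is connected and contains a neighbor of every vertex of $P$ and of $C\setminus\{w\}$. Thus $Q\cup\{w\}$ and $a-1$ vertices of $P$ on one side, and $b$ vertices of $C\setminus\{w\}$ on the other, form a $K^*_{a,b}$-minor. This contradiction proves the theorem.
\end{proof}

For Theorem~\ref{thm:surplus} we need many vertices, instead of two, with more than $n/4$ common neighbors. We find them by repeatedly intersecting neighborhoods in the complement, in the spirit of dependent random choice.

\begin{lemma}\label{lem:common}
Let $c\ge1$ be an integer, and let $G$ be a graph with $\alpha(G)\le2$ and $n\ge c(10c)^{3c}$ vertices. Then some $c$ vertices of $G$ have at least $0.27n-c$ common neighbors.
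\end{lemma}

\begin{proof}
Let $F$ be the complement of $G$, which is triangle-free, and put $\varepsilon=1/(10c)$. For $W\subseteq V(G)$, let $Z(W)$ be the set of vertices with no $F$-neighbor in $W$. Choose $i\in\{0,\ldots,3c\}$ as large as possible such that some set $W$ satisfies
\[
|W|\ge\varepsilon^i n\qquad\text{and}\qquad|Z(W)|\ge i\varepsilon n.
\]
This is possible, since $W=V(G)$ works for $i=0$. The bound on $n$ gives $|W|\ge c$. Let $X$ be the set of vertices with more than $\varepsilon|W|$ $F$-neighbors in $W$. Note that $X\cap Z(W)=\emptyset$.

\medskip
\textbf{Case 1.} $|X|\le0.7n$. Let $U$ be a uniformly random $c$-element subset of $W$. A vertex outside $X$ has an $F$-neighbor in $U$ with probability at most $c\varepsilon=0.1$. So for some choice of $U$ we have $|Z(U)|\ge0.9\cdot0.3n=0.27n$. Every vertex of $Z(U)\setminus U$ is a common neighbor of $U$ in $G$.

\medskip
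\textbf{Case 2.} $|X|>0.7n$. Then $|Z(W)|<0.3n$, and hence $i<3c$. Suppose some $x\in X$ has at least $\varepsilon n$ $F$-neighbors in $X$, and put $W'=W\cap N_F(x)$. Then $|W'|\ge\varepsilon^{i+1}n$. Since $F$ is triangle-free, $Z(W')$ contains $N_F(x)\cap X$. It also contains $Z(W)$, which is disjoint from $X$. Hence $|Z(W')|\ge(i+1)\varepsilon n$, contrary to the choice of $i$.

So $F[X]$ has maximum degree less than $\varepsilon n$. Any $c$ vertices of $X$ then have at least $0.7n-c\varepsilon n-c=0.6n-c$ common neighbors in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Write $\omega=\omega(G)$. By Theorem~\ref{thm:clique} we have $\omega\le(n+1)/4$. Put
\[
c=\left\lfloor\frac{\log n}{4\log\log n}\right\rfloor
\qquad\text{and}\qquad
r=\left\lfloor\frac{n+c}{4}\right\rfloor .
\]
For large $n$, this value of $r$ satisfies the required lower bound. We also have $n\ge c(10c)^{3c}$ and $2\le c<r\le0.27n-c$. By Lemma~\ref{lem:common}, some set $U$ of $c$ vertices has at least $r$ common neighbors. The conditions~\eqref{eq:conditions} hold with $a=b=r$, because
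\[
4r\le n+c<n+2c\qquad\text{and}\qquad 3r+\omega\le n+\frac{3c+1}{4}\le n+c .
\]
By Lemma~\ref{lem:extend} we may therefore assume that $G$ has anticomplete cliques $Q,Q'$ with $|Q|+|Q'|>n-2r\ge(n-c)/2$. Each has at most $\omega$ vertices, so each has at least $p:=\lceil n/4\rceil-c$ vertices. Note that $0\le r-p\le2c$.

At least $n-2\omega\ge(n-1)/2$ vertices lie outside $Q\cup Q'$. Each of them is complete to $Q$ or to $Q'$, since otherwise it lies in an independent set of size three. By symmetry we may assume that there is a set $B$ of $p$ vertices outside $Q\cup Q'$ that is complete to $Q$. Let $R=V(G)\setminus(Q\cup B)$. Then $Q'\subseteq R$ and $|R|\ge n-\omega-p\ge n/2$. A vertex of $Q'$ has at most $\omega-|Q|<c+1$ non-neighbors in $R$.

We claim that $G[R]$ has $4c$ disjoint seagulls. Suppose fewer than $4c$ have been chosen. At least $n/2-12c$ vertices of $R$ are unused, and since $|Q'|>12c$ they include some $q\in Q'$. This vertex has at least $n/2-13c-1>\omega$ unused neighbors in $R$. Two of them are non-adjacent and form a further seagull with $q$. This proves the claim.

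The set $B$ and any $p$ vertices of $Q$ span a $K_{p,p}$ disjoint from $R$. Adding $r-p\le2c$ of the seagulls to each side gives a $K_{r,r}$-minor.
\end{proof}

\end{document}
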